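\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[authoryear,round]{natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\1}{\mathbf 1}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\eps}{\varepsilon}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dto}{\stackrel{\mathcal D}{\longrightarrow}}

\title{Self-normalized Change-Point Inference for Nonlinear Time Series\\ of Arbitrary Dimension and Covariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

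\begin{document}
\maketitle

\begin{abstract}
We study the self-normalized test of Wang, Zhu, Volgushev and Shao for a mean shift in a high-dimensional time series. Its pivotal limit was derived for linear processes under eighth moments, cumulant bounds, a growth restriction on the dimension and a spectral condition. We obtain the null limit for nonlinear processes and every covariance spectrum, assuming uniform square integrability and a projective condition of Hannan type. For absolutely regular series the dimension is unrestricted. For causal functions of independent innovations we give a dimension range and show that it is sharp. We then prove that the statistic has the pivotal limit if and only if the spectral condition holds. When a leading eigenvalue persists, the limiting size at nominal level $\alpha$ is $\alpha^{o(1)}$ as $\alpha\to0$. Finally, subsampling the same statistic yields a test of asymptotically exact size for every spectrum.
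\end{abstract}

\section{Introduction}

Let $Y_1,\dots,Y_n$ be observations in $\R^p$ with means $\mu_t$, where $p=p_n$ may be far larger than $n$. We consider the testing problem
\[
\mathcal H_0:\mu_1=\dots=\mu_n\qquad\text{against}\qquad
\mathcal H_1:\mu_1=\dots=\mu_k\ne\mu_{k+1}=\dots=\mu_n\ \text{ for some }k .
\]
For dense alternatives, \citet{WZVS}, abbreviated WZVS below, combined the two-sample $U$-statistic of \citet{CQ} with the self-normalization of \citet{SZ}. They handle serial dependence by discarding inner products of observations at most $\tau$ time units apart. Their statistic $T_n$ has a pivotal null limit for independent data (their Theorem 3.4) and for linear processes (their Theorem 4.4); we use the numbering of the arXiv version. The time series theorem requires geometrically decaying coefficients, eighth moments, summable cross-sectional cumulants up to order six, a bound on the growth of $p$, and
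\begin{equation}\label{eq:spec}
\tr(\Gamma^4)=o(\|\Gamma\|_F^4),
\end{equation}
where $\Gamma$ is the long-run covariance matrix. WZVS leave nonlinear processes as an open problem. Their simulations also show over-rejection under compound symmetry, where \eqref{eq:spec} fails.

Among related results, \citet{WS} treat a one-sample trimmed statistic for nonlinear causal processes under geometric moment contraction and cumulant conditions. \citet{QD} use self-normalization to test for relevant changes. Recently, \citet{WZLF} obtained a Gaussian limit for a quadratic CUSUM process with estimated centering. They allow nonlinear dependence that decays at a stretched exponential rate, and they assume sub-Gaussian projections, cumulant bounds up to order eight, eigenvalues of $\Gamma$ bounded above and below, and a growth bound on $p$ unless the series is $m$-dependent. For independent data, \citet{DKP} prove Gaussian functional limit theorems for $U$-processes with varying kernels, and \citet{XZW} obtain weighted chi-square approximations and subsampling for $L^2$ statistics. None of these results gives the behavior of $T_n$ for nonlinear series or without \eqref{eq:spec}.

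This paper makes four contributions. First, we find the null limit of $T_n$ for nonlinear series and an arbitrary spectrum, with no moments above the second and no conditions on individual coordinates. This contains Theorems 3.4 and 4.4 of WZVS. Second, we show that \eqref{eq:spec} is necessary and sufficient for their pivotal limit. Necessity is proved for $T_n$ itself, where self-normalization could in principle have cancelled the non-Gaussian part of the underlying process. Third, we determine how large $p$ may be. There is no restriction under absolute regularity. For a Gaussian AR(1) panel with coefficient $\rho$ the boundary is $p\asymp\rho^{-2\tau}$, whereas WZVS require $p=O(\rho^{-\tau/3})$. Fourth, we calibrate the test without \eqref{eq:spec}.

The proofs use several established ideas. Our projective condition is the random field version, due to \citet{VW}, of the condition of \citet{Ha}. The approximation by $m$-dependent processes follows \citet{Wu} and \citet{LL}. Limits that add a Gaussian term to a weighted chi-square series are familiar from the second Wiener chaos \citep{NP}. Subsampling is due to \citet{PR}, and our proof that the limit has no atoms adapts the vanishing-gradient argument of \citet{BH}.

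Section~\ref{sec:stat} defines the statistic and its possible limits, Section~\ref{sec:theory} states the results, and Section~\ref{sec:concl} discusses what remains open. All proofs are in the supplement that follows the references.

We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|_F$ for the Frobenius norm, $\|\cdot\|_q$ for the $L^q$ norm of a random variable, and $\preceq$ for the positive semidefinite order. The process $X'$ is an independent copy of $X$. Convergence in law is denoted by $\dto$ for random variables and by $\rightsquigarrow$ for processes in $\ell^\infty([0,1]^2)$. Constants $c,C>0$ do not depend on $n$ and may change between occurrences.

\section{Test statistic and limiting distributions}\label{sec:stat}

\subsection{The trimmed self-normalized statistic}

Let $\tau=\tau_n\ge0$ be integers with $\tau/n\to\eta\in[0,1/6)$. WZVS define
\begin{align*}
D(k;l,m)&=\sum_{\substack{l\le j_1,j_3\le k\\|j_1-j_3|>\tau}}\ \sum_{\substack{k+\tau+1\le j_2,j_4\le m\\|j_2-j_4|>\tau}}(Y_{j_1}-Y_{j_2})^T(Y_{j_3}-Y_{j_4}),\\
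W_n(k)&=\frac1n\sum_{t=\tau+2}^{k-2\tau-2}D(t;1,k)^2+\frac1n\sum_{t=k+\tau+2}^{n-2\tau-2}D(t;k+1,n)^2,\qquad
T_n=\max_{3\tau+4\le k\le n-3\tau-4}\frac{D(k;1,n)^2}{W_n(k)} .
\end{align*}
The choice $\tau=0$ gives their statistic for independent data, and $\tau=\lfloor\eta n\rfloor$ gives the one for time series.

\subsection{A family of limits}

Let $\lambda=(\lambda_1,\lambda_2,\dots)$ be nonnegative and nonincreasing with $\sum_j\lambda_j^2\le1$, and put $\omega=(1-\sum_j\lambda_j^2)^{1/2}$. Take independent Brownian motions $B_1,B_2,\dots$ and an independent Gaussian white noise $Z$ on $[0,1]^2$. For square integrable $f$ set
\[
\cI(f)=\sum_{j\ge1}\lambda_j\iint_{t-s>\eta}f(s,t)\,dB_j(s)\,dB_j(t)+\omega\iint_{t-s>\eta}f\,dZ .
\]
Then $\E\,\cI(f)^2=\iint_{t-s>\eta}f^2$. Let $\Xi(a,b)=\cI(\1_{[0,a]\times[0,b]})$.

Consider $z=(u;a,b)$ with $0\le a$, $b\le1$ and $a+\eta\le u\le b-2\eta$. Put
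\[
I_1=[a,u],\quad I_2=[u+\eta,b],\quad L_1=u-a-\eta,\quad L_2=b-u-2\eta .
\]
For $s\in I_i$ let $m_i(s)$ be the Lebesgue measure of $\{t\in I_i:|t-s|>\eta\}$, and let $m_i=0$ off $I_i$. Then $\int m_i=L_i^2$. Define a symmetric kernel $w_z$, vanishing for $|t-s|\le\eta$, by
\begin{equation}\label{eq:w}
w_z(s,t)=L_2^2\1_{I_1}(s)\1_{I_1}(t)+L_1^2\1_{I_2}(s)\1_{I_2}(t)-m_1(s)m_2(t),\qquad t-s>\eta .
\end{equation}
With $G(z)$ the continuous version of $\cI(w_z)$, let
\[
W(r)=\int_\eta^{r-2\eta}G(u;0,r)^2du+\int_{r+\eta}^{1-2\eta}G(u;r,1)^2du,\qquad
T(\eta,\lambda)=\sup_{3\eta\le r\le1-3\eta}\frac{G(r;0,1)^2}{W(r)} .
\]
For $\lambda=0$ the process $G$ is Gaussian, and $T(\eta):=T(\eta,0)$ is the pivotal limit of WZVS.\footnote{For $\eta>0$ their process is $\sqrt2\,G$, once the signs of the terms $U_2,U_3,U_4$ in their Theorem 4.4 are matched with the expansion in its proof.}

\section{Theoretical properties}\label{sec:theory}

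We work with triangular arrays and suppress the index $n$. Let $Y_t=\mu_t+X_t$, where $X_t=g_n(\epsilon_t,\epsilon_{t-1},\dots)$ is square integrable and $(\epsilon_t)$ is strictly stationary; the choice $\epsilon_t=X_t$ is allowed. Let $\cF_t$ be generated by $(\epsilon_s)_{s\le t}$, and suppose $\E[X_0\mid\cF_{-\infty}]=0$. Put
\[
P_j=\E[\,\cdot\mid\cF_j]-\E[\,\cdot\mid\cF_{j-1}],\qquad A_k=\Cov(P_0X_k),\qquad\theta_{kl}=\{\tr(A_kA_l)\}^{1/2},\quad k,l\ge0 .
\]
We assume throughout that $\sum_{k,l}\theta_{kl}<\infty$ for each $n$. Then $\Gamma=\lim_{\ell\to\infty}\Cov(X_1+\dots+X_\ell)/\ell$ exists (Lemma~\ref{lem:cov}). We assume $\sigma:=\|\Gamma\|_F>0$ and write $\lambda_{1,n}\ge\lambda_{2,n}\ge\dots$ for the eigenvalues of $\Gamma/\sigma$, followed by zeros. Condition \eqref{eq:spec} is equivalent to $\lambda_{1,n}\to0$.

Let $\beta(k)$ be the coefficient of absolute regularity between $(X_t)_{t\le0}$ and $(X_t)_{t\ge k}$. When the $\epsilon_t$ are i.i.d., we also put
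\[
X_t^{(m)}=\E[X_t\mid\epsilon_{t-m},\dots,\epsilon_t],\qquad e_{t,k}=X_t^{(k)}-X_t^{(k-1)},\qquad\Theta_m=\sum_{k\ge m}(\E|e_{0,k}|^2)^{1/2},
\]
with $X_t^{(-1)}=0$. The $k$th summand of $\Theta_m$ is at most the $L^2$ physical dependence measure of \citet{Wu} at lag $k$.

\begin{assumption}\label{ass}
The array satisfies the following conditions.
\begin{enumerate}[label=A.\arabic*]
\item\label{A1} The sequence $(X_0^TX_0')^2/\sigma^2$, $n\ge1$, is uniformly integrable.
\item\label{A2} $\lim_{m\to\infty}\limsup_{n\to\infty}\sigma^{-1}\sum_{k\vee l\ge m}\theta_{kl}=0$.
\item\label{A3} At least one of the following holds.
\begin{enumerate}[label=(\alph*)]
\item There are integers $q=o(n)$ with $1\le q\le\tau/2$ and $n\beta(q)/q\to0$.
\item The $\epsilon_t$ are i.i.d., $\Theta_0\Theta_{\tau+1}=o(\sigma)$, and $\|\Cov(X_0-X_0^{(m)})\|_F=o(\sigma)$ for some $m=o(n)$.
\end{enumerate}
\end{enumerate}
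\end{assumption}

\begin{remark}[Discussion of the assumptions]
For a fixed scalar process, \ref{A1} means finite variance and \ref{A2} is Hannan's condition. If $\eta>0$, then \ref{A3}(a) says only that $\beta(\lceil\delta n\rceil)\to0$ for every $\delta>0$. It involves neither a mixing rate nor the dimension.

Uniform integrability cannot be weakened to boundedness in $L^1$. If the $X_t$ are i.i.d.\ uniform on the signed coordinate vectors and $p/n^2\to\infty$, then $\E(X_0^TX_0')^2=\sigma^2$, but all products $X_s^TX_t$ with $s\neq t$ vanish with probability tending to one.
\end{remark}

\begin{remark}[Comparison with WZVS]\label{rem:comp}
Assumption 3.1 of WZVS, with $\tau=0$, implies our Assumption~\ref{ass}. So does their Assumption 4.1, with $\tau=\lfloor\eta n\rfloor$. Their conditions on cumulants of orders five and six and their spectral condition are not needed for these implications.
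\end{remark}

The next two examples impose no structure on the coordinates. In both we take $\eta>0$.

\begin{example}[Mixing series in any dimension]\label{ex:mix}
Let $\Sigma=\Cov(X_0)$. Suppose that $\|\Sigma\|_F\le C\sigma$ and that, for some fixed $\nu>2$, $\|v^TX_0\|_\nu\le C\|v^TX_0\|_2$ for all $v\in\R^p$. Suppose also that $\beta(k)\le\bar\beta(k)$ for a fixed nonincreasing sequence with $\sum_kk^{-1/2}\bar\beta(k)^{1/2-1/\nu}<\infty$. Then Assumption~\ref{ass} holds for every sequence $p_n$.
\end{example}

\begin{example}[Nonlinear autoregression]\label{ex:nar}
Let $X_t$ be the centered stationary solution of $\tilde X_t=F_n(\tilde X_{t-1})+\epsilon_t$. Here the $\epsilon_t$ are i.i.d.\ $N(0,I_p)$, and $F_n$ is any map with Euclidean Lipschitz constant at most a fixed $\rho<1/2$. Assumption~\ref{ass} holds if $p\rho^{2\tau}\to0$, and \eqref{eq:spec} holds if $p\to\infty$.
\end{example}

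\subsection{Properties of the test under the null}

Define the trimmed sequential process
\[
\Xi_n(a,b)=\frac1{n\sigma}\sum_{\substack{1\le s\le na,\ t\le nb\\t-s>\tau}}X_s^TX_t,\qquad(a,b)\in[0,1]^2 .
\]

\begin{theorem}\label{thm:main}
Let Assumption~\ref{ass} and $\mathcal H_0$ hold, and suppose $\lambda_{j,n}\to\lambda_j$ for every $j$. Then
\[
\Xi_n\rightsquigarrow\Xi\qquad\text{and}\qquad T_n\dto T(\eta,\lambda).
\]
The limit $T(\eta,\lambda)$ is finite and has a continuous distribution function.
\end{theorem}

Every subsequence has a further subsequence along which all $\lambda_{j,n}$ converge. The theorem therefore describes all limit points, for bounded as well as for diverging $p$. Exactly one spectrum leads to the pivotal law.

\begin{theorem}\label{thm:iff}
Let Assumption~\ref{ass} and $\mathcal H_0$ hold. Then
\[
T_n\dto T(\eta)\quad\Longleftrightarrow\quad\tr(\Gamma^4)=o(\|\Gamma\|_F^4).
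\]
Moreover, for every $\eta\in[0,1/6)$ and every $\lambda\ne0$,
\begin{equation}\label{eq:tails}
\limsup_{x\to\infty}\frac{\log P(T(\eta)>x)}{\sqrt x}<0,\qquad
\lim_{x\to\infty}\frac{\log P(T(\eta,\lambda)>x)}{\sqrt x}=0 .
\end{equation}
\end{theorem}

By the first relation in \eqref{eq:tails}, the critical value of WZVS at level $\alpha$ is $O(\log^2(1/\alpha))$. By the second, their test has limiting size $\alpha^{o(1)}$ as $\alpha\to0$ whenever $\lambda\ne0$. So a persistent leading eigenvalue of any size makes the test over-reject at all sufficiently small levels.

\subsection{The range of admissible dimensions}

The next result shows that the first requirement in \ref{A3}(b) has the right order for both geometric and polynomial decay.

\begin{proposition}\label{prop:sharp}
Let $\eta>0$, $p\to\infty$ and $X_t=\sum_{k\ge0}c_k\epsilon_{t-k}$ with i.i.d.\ $\epsilon_t\sim N(0,I_p)$. Suppose that $c_k=\rho^k$ with $0<\rho<1$, or that $c_k=(k+1)^{-d}$ with $d>1$. Put $\kappa_n=\sqrt p\sum_{k>\tau}c_k$, which is a constant multiple of $\Theta_0\Theta_{\tau+1}/\sigma$. Under $\mathcal H_0$, with $\lambda=0$:
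\begin{enumerate}
\item $\Xi_n\rightsquigarrow\Xi$ if and only if $\kappa_n\to0$. In that case $T_n\dto T(\eta)$.
\item If $\kappa_n\to\infty$, then $T_n$ converges in probability to a constant.
\end{enumerate}
\end{proposition}

The admissible ranges are thus $p=o(\rho^{-2\tau})$ and $p=o(n^{2d-2})$. In the first model, condition C.4 of WZVS reads $p=O(\rho^{-\tau/3})$. The second model is excluded by their condition C.2. The first model has strong mixing coefficients at most $\rho^k$ in every dimension, so absolute regularity in \ref{A3}(a) cannot be replaced by strong mixing.

\subsection{A test for every spectrum}

Choose $N\to\infty$ with $N=o(n)$, and integers $\tau'\ge0$ with $\tau'/N\to\eta$. Compute the statistic with trimming $\tau'$ on each of $\lfloor n/N\rfloor$ consecutive disjoint blocks of length $N$. Let $\widehat F$ be the empirical distribution function of these values. We reject $\mathcal H_0$ when $\widehat F(T_n)>1-\alpha$.

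\begin{theorem}\label{thm:sub}
Let Assumption~\ref{ass} hold, and suppose that \ref{A3} also holds with $(N,\tau')$ in place of $(n,\tau)$. Let $\alpha\in(0,1)$. No condition is placed on the eigenvalues of $\Gamma$.
\begin{enumerate}
\item Under $\mathcal H_0$, the rejection probability tends to $\alpha$.
\item Suppose the mean changes by $\delta_n$ after time $\lfloor\phi n\rfloor$, where $\phi\in(3\eta,1-3\eta)$, and $n|\delta_n|^2/\sigma\to\infty$. Then $T_n\to\infty$ in probability and the rejection probability tends to one.
\end{enumerate}
\end{theorem}

The signal condition in part 2 is the one WZVS use under \eqref{eq:spec}. In Example~\ref{ex:mix}, every $N\to\infty$ with $N=o(n)$ is admissible.

\section{Summary and Conclusion}\label{sec:concl}

For nonlinear short-memory series under second moment conditions, the null limit of $T_n$ is determined by $\eta$ and the normalized spectrum of $\Gamma$. It is the pivotal law of WZVS exactly when the largest normalized eigenvalue vanishes, and subsampling gives the correct size in all cases.

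Some questions are not settled here. Assumption~\ref{ass} is sharp in the senses described above, but it is not necessary for each individual array. When $\kappa_n$ in Proposition~\ref{prop:sharp} tends to a finite positive constant, the process limit fails, but we have not proved that the limit of $T_n$ differs from $T(\eta)$ for every such constant. We also give no rates of convergence, no data-driven choice of $\tau$ or $N$, and no finite-sample study.

\begin{thebibliography}{99}\small
\bibitem[Bouleau and Hirsch(1991)]{BH} Bouleau, N. and Hirsch, F. (1991). \emph{Dirichlet Forms and Analysis on Wiener Space}. de Gruyter.
\bibitem[Chen and Qin(2010)]{CQ} Chen, S. X. and Qin, Y.-L. (2010). A two-sample test for high-dimensional data with applications to gene-set testing. \emph{Ann. Statist.} 38, 808--835.
\bibitem[Davis(1970)]{Da} Davis, B. (1970). On the integrability of the martingale square function. \emph{Israel J. Math.} 8, 187--190.
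\bibitem[D\"obler et al.(2022)]{DKP} D\"obler, C., Kasprzak, M. J. and Peccati, G. (2022). Functional convergence of sequential $U$-processes with size-dependent kernels. \emph{Ann. Appl. Probab.} 32, 551--601.
\bibitem[Hannan(1973)]{Ha} Hannan, E. J. (1973). Central limit theorems for time series regression. \emph{Z. Wahrsch. Verw. Gebiete} 26, 157--170.
\bibitem[Li and Shao(2001)]{LS} Li, W. V. and Shao, Q.-M. (2001). Gaussian processes: inequalities, small ball probabilities and applications. \emph{Handbook of Statistics} 19, 533--597.
\bibitem[Liu and Lin(2009)]{LL} Liu, W. and Lin, Z. (2009). Strong approximation for a class of stationary processes. \emph{Stochastic Process. Appl.} 119, 249--280.
\bibitem[McLeish(1975)]{Mc} McLeish, D. L. (1975). A maximal inequality and dependent strong laws. \emph{Ann. Probab.} 3, 829--839.
\bibitem[Nourdin and Poly(2012)]{NP} Nourdin, I. and Poly, G. (2012). Convergence in law in the second Wiener/Wigner chaos. arXiv:1205.2684.
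\bibitem[Politis and Romano(1994)]{PR} Politis, D. N. and Romano, J. P. (1994). Large sample confidence regions based on subsamples under minimal assumptions. \emph{Ann. Statist.} 22, 2031--2050.
\bibitem[Quanz and Dette(2025)]{QD} Quanz, P. and Dette, H. (2025). Practically significant change points in high dimension -- measuring signal strength pro active component. arXiv:2508.21520.
\bibitem[Shao and Zhang(2010)]{SZ} Shao, X. and Zhang, X. (2010). Testing for change points in time series. \emph{J. Amer. Statist. Assoc.} 105, 1228--1240.
\bibitem[Voln\'y and Wang(2014)]{VW} Voln\'y, D. and Wang, Y. (2014). An invariance principle for stationary random fields under Hannan's condition. \emph{Stochastic Process. Appl.} 124, 4012--4029.
\bibitem[Wang and Shao(2020)]{WS} Wang, R. and Shao, X. (2020). Hypothesis testing for high-dimensional time series via self-normalization. \emph{Ann. Statist.} 48, 2728--2758.
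\bibitem[Wang, Zhu, Volgushev and Shao(2022)]{WZVS} Wang, R., Zhu, C., Volgushev, S. and Shao, X. (2022). Inference for change points in high-dimensional data via self-normalization. \emph{Ann. Statist.} 50, 781--806. arXiv:1905.08446.
\bibitem[Wang, Zhou, Liu and Feng(2026)]{WZLF} Wang, X., Zhou, L., Liu, J. and Feng, L. (2026). High-dimensional change point analysis for temporally dependent data. arXiv:2607.20828.
\bibitem[Wu(2005)]{Wu} Wu, W. B. (2005). Nonlinear system theory: another look at dependence. \emph{Proc. Natl. Acad. Sci. USA} 102, 14150--14154.
\bibitem[Xu et al.(2014)]{XZW} Xu, M., Zhang, D. and Wu, W. B. (2014). $L^2$ asymptotics for high-dimensional data. arXiv:1405.7244.
\bibitem[Yu(1994)]{Yu} Yu, B. (1994). Rates of convergence for empirical processes of stationary mixing sequences. \emph{Ann. Probab.} 22, 94--116.
\end{thebibliography}

\setcounter{section}{0}
\renewcommand{\thesection}{S\arabic{section}}
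\section*{Supplement}

Section~\ref{sec:proc} proves the convergence of $\Xi_n$, Section~\ref{sec:lim} studies the limit, and Section~\ref{sec:rest} completes the proofs.

\section{Proof of process convergence}\label{sec:proc}

In this section we rescale $X$ so that $\sigma=1$. Write $S_\ell=X_1+\dots+X_\ell$, $h=X_0^TX_0'$ and $H=\sum_{k,l}\theta_{kl}$. We have $X_t=\sum_{k\ge0}P_{t-k}X_t$ in $L^2$. For independent centered vectors $U,V$,
\[
\E(U^TV)^2=\tr\{\Cov(U)\Cov(V)\},
\]
which is monotone in each covariance matrix. Hence $\theta_{kl}\le\|\Cov(X_0)\|_F=\|h\|_2$, and \ref{A1} and \ref{A2} give $H=O(1)$.

We use one standard property of absolute regularity \citep{Yu}. If $K$ consecutive groups of observations are separated by time lags of at least $q$, then their joint law is within total variation distance $K\beta(q)$ of the product of their laws.

\subsection{Auxiliary lemmas}

\begin{lemma}\label{lem:cov}
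For $v\in\R^p$ and real weights $f_t$, we have $\|\sum_tf_tv^TX_t\|_2\le|v|(H\sum_tf_t^2)^{1/2}$. The matrix $\Gamma$ exists and equals $\Cov(\sum_kP_0X_k)$. Under \ref{A1} and \ref{A2}, $\|\Cov(S_\ell)/\ell-\Gamma\|_F\to0$ whenever $\ell=\ell_n\to\infty$.
\end{lemma}

\begin{proof}
Let $x_k=A_kv/(v^TA_kv)^{1/2}$, with $0/0=0$. Then $x_kx_k^T\preceq A_k$, so $|x_k^Tx_l|\le\theta_{kl}$. Therefore
\[
\sum_k\|v^TP_0X_k\|_2=\sum_kv^Tx_k\le|v|H^{1/2}.
\]
The first claim follows because $(P_{t-k}X_t)_t$ is a martingale difference sequence for each $k$. The series $\sum_kP_0X_k$ also converges in $L^2$.

Put $C_{kk'}=\E[(P_0X_k)(P_0X_{k'})^T]$. Then
\[
\Cov\Big(\sum_kP_0X_k\Big)-\frac{\Cov(S_\ell)}\ell=\sum_{k,k'}\min\Big(1,\frac{|k-k'|}\ell\Big)C_{kk'} .
\]
Writing the Frobenius inner product as an expectation over two independent copies, the Cauchy--Schwarz inequality gives $|\langle C_{kk'},C_{ll'}\rangle|\le\theta_{kl}\theta_{k'l'}$. So for every $m$ the squared Frobenius norm of the last display is at most $H^2m/\ell+2H\sum_{k\vee l\ge m}\theta_{kl}$. This proves the remaining claims.
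\end{proof}

\begin{lemma}\label{lem:ui}
Assume \ref{A1} and \ref{A2}. For each $\eps>0$ there is $C_\eps$ such that, for large $n$ and all $\ell,\ell'\ge1$,
\[
(\ell\ell')^{-1/2}\max_{a\le\ell,\,b\le\ell'}|S_a^TS_b'|\le R_1+R_2,\qquad\text{where }\|R_1\|_4\le C_\eps,\ \|R_2\|_2\le\eps .
\]
\end{lemma}

\begin{proof}
Let $P_j$ and $P'_j$ act on the two copies separately. Then
\[
S_a^TS_b'=\sum_{k,l}\ \sum_{s\le a,\,t\le b}P_{s-k}P'_{t-l}(X_s^TX_t').
\]
Each inner sum is a martingale in either index, given the other copy. By two applications of Doob's inequality, its maximum has $L^2$ norm at most $4\theta_{kl}(\ell\ell')^{1/2}$. By \ref{A2}, the terms with $k\vee l\ge m$ contribute at most $\eps/2$ to $\|R_2\|_2$ if $m$ is large.

For $k,l<m$, split $X_s^TX_t'$ according to whether its modulus exceeds $M$. The large parts contribute at most $4m^2\|h\1\{|h|>M\}\|_2$, which is below $\eps/2$ for large $M$ by \ref{A1}. The small parts have differences bounded by $4M$. Applying the inequalities of Doob and Burkholder in each index, they contribute at most $Cm^2M$ in $L^4$.
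\end{proof}

\begin{lemma}\label{lem:max}
Let $u_s,v_r$, $1\le s,r\le n$, be square integrable random vectors such that
\begin{enumerate}[label=(\roman*)]
\item $(u_s)_{s\le a}$ is independent of $(v_r)_{r>a}$ for every $a$;
\item $\E[u_s\mid u_j,\,j<s]=0$ and $\E[v_r\mid u_j,v_j,\,j<r]=0$;
\item $\|u_s^Tv_r\|_2\le\theta$ for $s<r$.
\end{enumerate}
Then the variables $u_s^Tv_r$, $s<r$, are orthogonal. For every power of two $L$,
\[
\bigg\|\max_{a,b}\Big|\sum_{\substack{s\le a,\ r\le b,\ s<r\\\lceil s/L\rceil=\lceil r/L\rceil}}u_s^Tv_r\Big|\bigg\|_2\le C\theta\sqrt{nL}.
\]
In particular, without the restriction involving $L$ the bound is $C\theta n$.
\end{lemma}

\begin{proof}
Terms with different $r$ are orthogonal by (ii). Terms with the same $r$ are orthogonal by (i) and the orthogonality of the $u_s$.

Partition the pairs into squares $I\times I^+$, where $I$ and $I^+$ are the two halves of a dyadic interval of length $2\ell\le L$. Fix $\ell$. The squares of side $\ell$ contain at most $n\ell$ pairs in total and are ordered in both coordinates. Hence $[1,a]\times[1,b]$ contains an initial run of them and meets at most one more.

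The sums over complete squares are martingale differences by (ii). The initial runs therefore contribute at most $2\theta\sqrt{n\ell}$. Within one square the $u$'s and $v$'s are independent. By Doob's inequality in each index, the maximal partial sum there has second moment at most $16\theta^2$ times the number of pairs. Adding these second moments bounds the contribution of the incomplete square by $4\theta\sqrt{n\ell}$. It remains to sum over $\ell=1,2,4,\dots,L/2$.
\end{proof}

The next lemma needs no independence between the two factors. It is the source of the sharp dimension range.

\begin{lemma}\label{lem:remote}
Let the $\epsilon_t$ be i.i.d., and let $\Xi_n^{(\tau)}$ be the process $\Xi_n$ computed from $X^{(\tau)}$, with the same normalization. Then $\E\sup|\Xi_n-\Xi_n^{(\tau)}|\le C\Theta_0\Theta_{\tau+1}$.
\end{lemma}

\begin{proof}
The difference $X_s^TX_t-(X_s^{(\tau)})^TX_t^{(\tau)}$ equals $\sum_{k\vee l>\tau}e_{s,k}^Te_{t,l}$. Fix $k,l$, and put $u_s=e_{s,k}$, $v_t=e_{t,l}$ and $\delta_k^2=\E|e_{0,k}|^2$. Let $F(a,b)$ be the sum of $u_s^Tv_t$ over $s\le a$, $t\le b$, $t-s>\tau$. It suffices to show that $\E\max|F|\le Cn\delta_k\delta_l$.

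Let $\mathcal G_j$ be generated by $(\epsilon_i)_{i\ge j}$. Then $u_s$ is $\mathcal G_{s-k}$-measurable and $\E[u_s\mid\mathcal G_{s-k+1}]=0$. The same holds for $v_t$ with $t-l$ in place of $s-k$. Let $U_a,V_b$ be the partial sums, equal to zero for nonpositive indices, and let $U^*,V^*$ be the maxima of their norms up to time $n$. Doob's inequality gives $\|U^*\|_2\le C\sqrt n\,\delta_k$ and $\|V^*\|_2\le C\sqrt n\,\delta_l$. Thus terms bounded by $CU^*V^*$ satisfy the required estimate.

With $a'=\min(a,b-\tau)$ we have $F(a,b)=F(a',n)-U_{a'}^T(V_n-V_b)$. So we need only treat $F(a,n)$ for $a\le n-\tau$. It has two representations:
\begin{align*}
F(a,n)&=\sum_{s\le a}u_s^T(V_n-V_{s+\tau})\\
&=U_a^T(V_n-V_{a+\tau})+U_n^TV_{a+\tau}-\sum_{t\le a+\tau}(U_n-U_{t-\tau-1})^Tv_t .
\end{align*}
If $l\le\tau+k$, then $V_n-V_{s+\tau}$ is $\mathcal G_{s-k+1}$-measurable, and the first sum consists of reverse martingale differences. The inequality of \citet{Da} bounds the expected maximum of a martingale by a constant times the expected square root of its quadratic variation. It yields
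\[
\E\max_a|F(a,n)|\le C\,\E\Big[V^*\Big(\sum_s|u_s|^2\Big)^{1/2}\Big]\le Cn\delta_k\delta_l .
\]
If $l>\tau+k$, then $U_n-U_{t-\tau-1}$ is $\mathcal G_{t-l+1}$-measurable. The same argument then applies to the sum in the second representation.
\end{proof}

\subsection{Reduction to separated blocks}\label{sec:red}

\textbf{Step 1: Approximation under \ref{A3}(b).} We may take $m\le\tau$, since $\|\Cov(X_0-X_0^{(\tau)})\|_F\le\Theta_{\tau+1}^2\to0$. By Lemma~\ref{lem:remote}, $X$ may be replaced by $X^{(\tau)}$. We now replace it by $X^{(m)}$.

Suppose that $U_t,V_t$ are centered stationary functions of $\epsilon_{t-\tau},\dots,\epsilon_t$. Then, for all $k,l$,
\begin{equation}\label{eq:uv}
u_s=P_{s-k}U_s,\qquad v_r=P_{r+\tau-l}V_{r+\tau}
\end{equation}
satisfy Lemma~\ref{lem:max} with $\theta^2=\tr\{\Cov(P_0U_k)\Cov(P_0V_l)\}$. Indeed, $v_r=0$ if $l>\tau$, and otherwise $v_r$ depends only on $\epsilon_r,\dots,\epsilon_{r+\tau-l}$.

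Conditional expectations given sets of innovations commute. So if $U$ is any of $X^{(\tau)}$, $X^{(m)}$, $X^{(\tau)}-X^{(m)}$ and $X-X^{(m)}$, then $P_0U_k$ is the image of $P_0X_k$ under an orthogonal projection of $L^2$. Hence $\Cov(P_0U_k)\preceq A_k$. For the two differences we also have $\Cov(P_0U_k)\preceq\Cov(X_0-X_0^{(m)})$. Consequently, if $U$ or $V$ is one of the differences, the coefficient $\theta$ is at most $\min\{\theta_{kl},o(1)\}$, uniformly in $k,l$. By \ref{A2}, the sum of these coefficients tends to zero.

Apply Lemma~\ref{lem:max} to the pairs $(X^{(\tau)}-X^{(m)},X^{(\tau)})$ and $(X^{(m)},X^{(\tau)}-X^{(m)})$. Together with Lemma~\ref{lem:remote}, this gives
\begin{equation}\label{eq:mdep}
\sup|\Xi_n-\Xi_n^{(m)}|\to0\quad\text{in probability}.
\end{equation}

The process $X^{(m)}$ satisfies \ref{A2}. It satisfies \ref{A1} because its inner product with an independent copy is a conditional expectation of $h$. To compare long-run covariances, put $M=\sum_kP_0X_k$ and $M_m=\sum_kP_0X_k^{(m)}$. Then
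\[
\|\Cov(M)-\Cov(M_m)\|_F^2=\E(M^TM')^2-2\E(M^TM_m')^2+\E(M_m^TM_m')^2\to0,
\]
because the three inner products are bounded in $L^2$ and differ by $o(1)$ there. Thus the long-run covariance of $X^{(m)}$ has Frobenius norm tending to one and the same limiting eigenvalues as $\Gamma$.

From now on we may therefore assume that either \ref{A3}(a) holds, or $X_t$ is a function of i.i.d.\ $\epsilon_{t-q},\dots,\epsilon_t$ with $q\le\tau$ and $q=o(n)$. In both cases, any fixed number of groups separated by lags greater than $q$ are asymptotically independent in total variation.

\medskip\noindent
\textbf{Step 2: Two bounds.} For $x>0$, deterministic weights $f_{st}$ and powers of two $L$, we claim that
\begin{align}
P\Big(\Big|\sum_{t-s>\tau}f_{st}X_s^TX_t\Big|>x\Big)&\le\frac C{x^2}\sum f_{st}^2+o(1),\label{eq:b1}\\
P\Big(\max_{a,b}\Big|{\sum_{s\le a,\,t\le b}}^{\!\!(L)}X_s^TX_t\Big|>x\Big)&\le\frac{CnL}{x^2}+o(1).\label{eq:b2}
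\end{align}
Here $1\le s,t\le n$, and $\sum^{(L)}$ is restricted to $t-s>\tau$ and $\lceil s/L\rceil=\lceil(t-\tau)/L\rceil$. In the $q$-dependent case, apply Lemma~\ref{lem:max} to \eqref{eq:uv} with $U=V=X$ and sum the $L^2$ bounds over $k,l$.

Under \ref{A3}(a), cut time into blocks of length $q$ and color them periodically with three colors. Split the sum into nine parts according to the colors of $s$ and $t$. Each part omits at least one color. After that color is deleted, the remaining times form runs of length at most $2q\le\tau$, separated by gaps of length $q$.

At a total variation cost $O(n\beta(q)/q)=o(1)$, we may read each run from its own independent copy of $(\epsilon,X)$. Define $u_s,v_r$ by \eqref{eq:uv} within the respective copies, multiplied by the color indicators. Times more than $\tau$ apart lie in different runs. So conditions (i)--(iii) of Lemma~\ref{lem:max} hold with $\theta=\theta_{kl}$. Summing over $k,l$ proves \eqref{eq:b1} and \eqref{eq:b2}.

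\subsection{Asymptotic equicontinuity}

First consider the process $n^{-1}S_{\lfloor na\rfloor}^TS'_{\lfloor nb\rfloor}$. Cover the square by $O(1/\delta)$ strips of width $\delta$ in each direction. By stationarity and Lemma~\ref{lem:ui}, the probability that the increment across some strip exceeds $x$ is, for large $n$, at most
\[
C\delta^{-1}\big(C_\eps^4\delta^2x^{-4}+\eps^2\delta x^{-2}\big).
\]
Letting $\delta\to0$ and then $\eps\to0$ shows that this process is asymptotically equicontinuous.

Now fix $\gamma\in(0,1)$ and choose a power of two $L\in[\gamma n,2\gamma n)$. By \eqref{eq:b2}, the part of $\Xi_n$ coming from $\sum^{(L)}$ exceeds $x$ in supremum norm with probability at most $C\gamma/x^2+o(1)$. The remaining pairs form $O(\gamma^{-2})$ rectangles $I\times I'$, where the intervals $I$ and $I'$ are more than $\tau$ apart. Up to $o(1)$ in total variation, the contribution of each rectangle is a shifted and stopped version of the process just treated. Since $\gamma$ is arbitrary, $\Xi_n$ is asymptotically equicontinuous.

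\subsection{Convergence of finite-dimensional distributions}

Let $f$ be a linear combination of indicators of rectangles $[0,a]\times[0,b]$. We must show that
\[
\cI_n(f):=n^{-1}\sum_{t-s>\tau}f(s/n,t/n)X_s^TX_t\dto\cI(f).
\]
Fix $K$ and divide $[0,1]^2$ into cells of side $1/K$. Let $f_{ij}$ be the value of $f$ at the center of cell $(i,j)$ if that cell lies in $\{t-s\ge\eta+1/K\}$, and zero otherwise. Let $f_K$ be the resulting step function. Then $\cI(f_K)\to\cI(f)$ in $L^2$ as $K\to\infty$.

Put $\ell=\lfloor n/K\rfloor-q$. Let $\xi_i$ be $\ell^{-1/2}$ times the sum of the $\ell$ observations following time $(i-1)\lfloor n/K\rfloor$, and set
\[
\Phi(\xi)=K^{-1}\sum_{i<j}f_{ij}\xi_i^T\xi_j .
\]
The weights of $n\cI_n(f)$ and $K\ell\Phi(\xi)$ are bounded, are supported on $t-s>\tau$ for large $n$, and differ on $O(n^2/K)+o(n^2)$ pairs. By \eqref{eq:b1}, $\cI_n(f)-(K\ell/n)\Phi(\xi)$ tends to zero in probability when $n\to\infty$ and then $K\to\infty$. For fixed $K$ we have $K\ell/n\to1$, and the $\xi_i$ may be treated as i.i.d.

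\medskip\noindent
\textbf{Replacement by Gaussian vectors.} Let $\zeta_i$ be i.i.d.\ $N(0,\Gamma_\ell)$, independent of the $\xi_i$, where $\Gamma_\ell=\Cov(\xi_1)$. Suppose $y_i\in\{\xi_i,\zeta_i\}$ for each $i$. Then
\begin{equation}\label{eq:ui}
\lim_{M\to\infty}\sup_K\limsup_{n\to\infty}\E\big[(y_1^Ty_2)^2\1\{|y_1^Ty_2|>M\}\big]=0 .
\end{equation}
For $\xi_1^T\xi_2$ this is Lemma~\ref{lem:ui}. The variable $(\xi_1^T\zeta_2)^2$ is distributed as $\E[(\xi_1^T\xi_2)^2\mid\xi_1]$ times an independent $\chi_1^2$ variable, so it inherits the property. Finally, $\E(\zeta_1^T\zeta_2)^4\le9\|\Gamma_\ell\|_F^4$, which is bounded by Lemma~\ref{lem:cov}.

Replace $\xi_i$ by $\zeta_i$ one index at a time. The part of $\Phi(y)$ involving $y_i$ is $\Delta_i=K^{-1}\sum_{j\ne i}f_{ij}y_i^Ty_j$, where $f_{ji}=f_{ij}$. It is linear in $y_i$, and the two choices of $y_i$ have the same mean and covariance. Hence one replacement changes $\E\exp\{\mathrm i\Phi(y)\}$ by at most the sum of $\E\min(\Delta_i^2,|\Delta_i|^3)$ over the two choices.

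Given $y_i$, the summands of $\Delta_i$ are independent and centered. Truncate $y_i^Ty_j$ at level $M$ and recenter conditionally on $y_i$. By \eqref{eq:ui}, this gives $\Delta_i=\Delta'+\Delta''$ with $\|\Delta'\|_4\le CM/\sqrt K$ and $\|\Delta''\|_2\le C\eps/\sqrt K$, where $\eps$ can be made small by choosing $M$ independently of $K$. Since
\[
\min(\Delta_i^2,|\Delta_i|^3)\le8(|\Delta'|^3+|\Delta''|^2),
\]
the total error is at most $C(M^3K^{-1/2}+\eps^2)$ for large $n$. It vanishes as $K\to\infty$ and then $\eps\to0$.

\medskip\noindent
\textbf{The Gaussian case.} By Lemma~\ref{lem:cov} and Weyl's inequality, the eigenvalues $\tilde\lambda_k$ of $\Gamma_\ell$ satisfy $\tilde\lambda_k\to\lambda_k$ and $\sum_k\tilde\lambda_k^2\to1$. Write $\zeta_i^T\zeta_j=\sum_k\tilde\lambda_kg_{ki}g_{kj}$ with independent standard normal $g_{ki}$. Choose $J_n\to\infty$ so slowly that $\sum_{k\le J_n}(\tilde\lambda_k-\lambda_k)^2\to0$.

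The terms with $k\le J_n$ converge in $L^2$ to $\sum_k\lambda_kg_{ki}g_{kj}$. The remaining eigenvalues tend to zero uniformly, and their sum of squares tends to $\omega^2$. By Lyapunov's theorem, the remaining terms converge, jointly in $i<j$, to independent $N(0,\omega^2)$ variables. Thus $\Phi(\zeta)\dto\cI(f_K)$.

Letting $K\to\infty$, and applying the result to all real multiples of $f$, gives $\cI_n(f)\dto\cI(f)$. This proves $\Xi_n\rightsquigarrow\Xi$. \hfill$\Box$

\section{Properties of the limiting distribution}\label{sec:lim}

From \eqref{eq:w}, $\|w_z-w_{z'}\|_{L^2}^2\le C|z-z'|$. All moments of a Gaussian polynomial of degree two are controlled by its second moment. By Kolmogorov's criterion, the norm $\|G\|_*$, defined as the supremum norm plus the $1/4$-H\"older seminorm, is therefore finite almost surely.

Let $g_z(s)=\int w_z(s,t)\,dB_1(t)$. Integration by parts defines it pathwise for all $z$ and $s$. If $\eta=0$, then $w_z$ is the tensor square of $L_2\1_{I_1}-L_1\1_{I_2}$. In that case, with $\Lambda(z)=L_2\{B_1(u)-B_1(a)\}-L_1\{B_1(b)-B_1(u)\}$,
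\begin{equation}\label{eq:eta0}
g_z=\Lambda(z)(L_2\1_{I_1}-L_1\1_{I_2}),\qquad\iint_{s<t}w_z\,dB_1dB_1=\tfrac12\{\Lambda(z)^2-\E\Lambda(z)^2\}.
\end{equation}
As a function of $u$, $\Lambda$ is $b-a$ times a Brownian bridge on $[a,b]$.

If $\eta>0$, then $g_z=0$ outside $I_1\cup I_2$. For $s\in I_1$,
\begin{equation}\label{eq:g}
g_z(s)=L_2^2\Big[\{B_1(s-\eta)-B_1(a)\}\1_{s>a+\eta}+\{B_1(u)-B_1(s+\eta)\}\1_{s<u-\eta}\Big]-m_1(s)\int m_2\,dB_1 .
\end{equation}
For $s\in I_2$ the same formula holds with the two intervals interchanged.

\subsection{The self-normalizer}

\begin{lemma}\label{lem:pos}
For every $\lambda$, $\inf_rW(r)>0$ almost surely. If $\lambda=0$, then $P(T(\eta)>x)\le Ce^{-c\sqrt x}$.
\end{lemma}

\begin{proof}
Fix an interval $J=[u_0,u_*]\subset(\eta,1/2-2\eta)$, of length less than $\eta$ if $\eta>0$. For each $r$ let $(a,b)$ be the longer of $(0,r)$ and $(r,1)$. Then $W(r)\ge\int_JG(a+u;a,b)^2du$. The process $G(a+\cdot\,;a,b)$ has the law of $G(\cdot\,;0,b-a)$. So we first study $G(u;0,b)$ for $u\in J$ and $b\in[1/2,1]$, where $L_2\ge c$.

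Fix $\delta\in(0,u_0-\eta)$. On $[0,\delta]\times J$ the kernel $w_{u;0,b}(s,t)$ equals $L_2^2$ for $t\le u$. For $t>u$ it equals $0$ if $\eta>0$ and $-L_1L_2$ if $\eta=0$. Let $B^\circ$ be the Brownian bridge on $J$ obtained from $u\mapsto Z([0,\delta]\times[u_0,u])$. It follows that
\begin{equation}\label{eq:bridge}
G(u;0,b)=\omega\,\varrho(u)B^\circ(u)+\widetilde G(u),\qquad u\in J,
\end{equation}
where $\varrho\ge c$ is deterministic and $\widetilde G$ is independent of $B^\circ$.

Fix points $u_0<u_1<\dots<u_{11}<u_*$. We claim that, uniformly in $b$ and for $\eps<1$,
\begin{equation}\label{eq:anti}
P\big(|G(u_i;0,b)|\le\eps\text{ for }i=1,\dots,11\big)\le C\eps^{11/2}.
\end{equation}
If $\omega>0$, this follows from \eqref{eq:bridge}, since $(B^\circ(u_i))_i$ has a bounded density.

Otherwise $\lambda_1>0$, and we condition on $Z$ and on $B_j$, $j\ge2$. If $\eta=0$, use \eqref{eq:eta0}. The vector $(\Lambda(u_i;0,b))_i$ has a uniformly bounded density, and each inequality in \eqref{eq:anti} confines one of its coordinates to a set of measure $O(\sqrt\eps)$.

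If $\eta>0$, let $y_i=B_1(u_i)-B_1(u_{i-1})$ and condition also on the component of $B_1$ independent of $(y_i)$. The kernels vanish on $J\times J$, so $G(u_i;0,b)$ is affine in $(y_j)$. It does not involve $y_j$ for $j>i$, because $(u_i,u_*)$ lies in the gap between $I_1$ and $I_2$. The coefficient of $y_i$ is $\lambda_1Q_i$, where $Q_i$ is the average of $g_{u_i;0,b}$ over $(u_{i-1},u_i)$. Integrating out $y_{11},\dots,y_1$ in turn bounds the conditional probability by
\[
\prod_i\min(1,C\eps/|Q_i|)\le C\eps^{11/2}\prod_i|Q_i|^{-1/2}.
\]
By \eqref{eq:g}, $Q_i$ is $L_2^2$ times the average of $B_1(s-\eta)$ over $(u_{i-1},u_i)$, plus a function of the increments of $B_1$ after $u_*$. These averages form a fixed nondegenerate Gaussian vector that is independent of those increments. Hence $\E\prod_i|Q_i|^{-1/2}\le C$, which proves \eqref{eq:anti}.

Now place a grid of mesh $h$ on each of $[3\eta,1/2]$ and $[1/2,1-3\eta]$. Suppose $W(r)=0$ for some $r$. At a neighboring grid point, all eleven values $|G(a+u_i;a,b)|$ are then at most $C\|G\|_*h^{1/4}$. By \eqref{eq:anti} with $\eps=h^{1/5}$, this event has probability at most
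\[
P(C\|G\|_*>h^{-1/20})+Ch^{-1}h^{11/10},
\]
which tends to zero with $h$. Since $W$ is continuous, the first claim follows.

Let $\lambda=0$. Anderson's inequality states that shifting a centered Gaussian vector does not increase the probability of a symmetric convex set. We also use the small ball estimate $P(\int_J(B^\circ)^2\le\eps)\le Ce^{-c/\eps}$; see \citet{LS} for both. With \eqref{eq:bridge} they give
\[
P\Big(\int_JG(u;0,b)^2du\le\eps\Big)\le Ce^{-c/\eps}.
\]
Fernique's theorem gives $P(\|G\|_*^2>1/\eps)\le Ce^{-c/\eps}$. If $\|G\|_*^2\le1/\eps$ and $T(\eta)>\eps^{-2}$, then $W(r)<\eps$ for some $r$. At a neighboring point of a grid of mesh $\eps^8$, the integral over $J$ is then at most $C\eps$. A union bound yields $P(T(\eta)>\eps^{-2})\le C\eps^{-8}e^{-c/\eps}$, which proves the second claim.
\end{proof}

\subsection{The tail when an eigenvalue persists}

\begin{lemma}\label{lem:heavy}
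If $\lambda_1>0$, then $x^{-1/2}\log P(T(\eta,\lambda)>x)\to0$ as $x\to\infty$.
\end{lemma}

\begin{proof}
We first show that $P(W(1/2)\le\eps)>0$ for every $\eps>0$. The variable $W(1/2)$ is the squared norm of $G$ in a Hilbert space $L^2(du)$. In that space $G=\omega G_0+\sum_j\lambda_jG_j$ is a series of independent terms that converges in mean square. It is therefore enough to show that zero lies in the support of each term. This is standard for the centered Gaussian term $G_0$. The $G_j$, $j\ge1$, are identically distributed, so consider $G_1$.

If $\eta=0$, use \eqref{eq:eta0}. On each half of $[0,1]$, the function $(\E\Lambda^2)^{1/2}$ is continuous and vanishes at the endpoints. It thus lies in the support of $\Lambda$, and the two halves are independent.

If $\eta>0$, take a uniform grid of mesh less than $\eta$. Write $B_1$ as the sum of its linear interpolation on the grid and an independent remainder. The part of $G_1$ involving only the remainder tends to zero in mean square as the mesh decreases. The other parts are linear or quadratic forms in the grid increments. There is no constant term, because the kernels vanish on the diagonal cells. With positive probability the increments are so small that these parts are small too. This proves the assertion on the support.

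Next, \eqref{eq:w} gives $\int w_z(s,t)\,dt=0$ for almost every $s$. Each kernel entering $W(1/2)$ is supported in $[0,1/2]^2$ or in $[1/2,1]^2$. Hence $W(1/2)$ is independent of $y=B_1(1)-B_1(1/2)$. On the other hand,
\[
G(1/2;0,1)=c_*y^2+R'y+R'',\qquad c_*=2\lambda_1(1/2-\eta)^2(1/2-2\eta)^2>0,
\]
where $(R',R'',W(1/2))$ is independent of $y$.

Given $\eps$, choose $M$ so that the event $\{W(1/2)\le\eps,\ |R'|\le M,\ |R''|\le M\}$ has positive probability. On this event and for large $x$, the inequality $c_*y^2\ge2\sqrt{\eps x}$ implies $T(\eta,\lambda)>x$. Since $y\sim N(0,1/2)$,
\[
\liminf_{x\to\infty}x^{-1/2}\log P(T(\eta,\lambda)>x)\ge-2\sqrt\eps/c_* .
\]
Let $\eps\to0$.
\end{proof}

\subsection{Absence of atoms}

\begin{lemma}\label{lem:atom}
For every $\lambda$ and every $x\ge0$, $P(T(\eta,\lambda)=x)=0$.
\end{lemma}

\begin{proof}
The case $x=0$ is clear, since $G(1/2;0,1)$ has a continuous law. Let $x>0$. The event in question is $E=\{\max_r\Psi(r)=0\}$, where $\Psi(r)=G(r;0,1)^2-xW(r)$.

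Work with the noise $Z$ if $\omega>0$ and with $dB_1$ otherwise. Let $\varphi$ be the indicator of a rectangle or interval with rational endpoints. Write the noise as $y\varphi$ plus an independent remainder, where $y$ is Gaussian. For a fixed remainder, $G(z)$ is a polynomial in $y$. Its derivative is
\[
\dot G(z)=\omega\iint_{t-s>\eta}w_z\varphi\qquad\text{or}\qquad\dot G(z)=\lambda_1\int\varphi(s)g_z(s)\,ds,
\]
respectively.

All but countably many points of a subset of $\R$ are limits of that subset from both sides. Apply this to the set of $y$ for which $E$ occurs. At such a point, let $r$ be any maximizer of $\Psi$. As a function of $y$, $\Psi(r)$ is nonpositive on the set and zero at the point, so its derivative vanishes. Thus, almost surely on $E$, every maximizer $r$ satisfies, for all these $\varphi$,
\begin{equation}\label{eq:grad}
G(r;0,1)\dot G(r;0,1)=x\int_\eta^{r-2\eta}(G\dot G)(u;0,r)\,du+x\int_{r+\eta}^{1-2\eta}(G\dot G)(u;r,1)\,du .
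\end{equation}
Also $G(r;0,1)\ne0$ by Lemma~\ref{lem:pos}, and so $0<r<1$. We show that this is almost surely impossible.

\emph{Case $\omega>0$.} Choose $\varphi$ supported in $(0,r)\times(r+\eta,1)$, in a region where $m_1(s)m_2(t)>0$ for $z=(r;0,1)$. The right side of \eqref{eq:grad} is zero and the left side is not.

In the remaining cases $\omega=0$ and $\lambda_1>0$. For $(a,b)=(0,r)$ and $(a,b)=(r,1)$, \eqref{eq:grad} gives
\begin{equation}\label{eq:grad2}
G(r;0,1)\,g_{r;0,1}(s)=x\int_{a+\eta}^{b-2\eta}G(u;a,b)\,g_{u;a,b}(s)\,du\qquad\text{for almost all }s\in(a,b).
\end{equation}

\emph{Case $\omega=0$, $\eta=0$.} By \eqref{eq:eta0}, the left side of \eqref{eq:grad2} is constant on $(a,b)$. The right side has derivative $-x(b-a)G(s;a,b)\Lambda(s;a,b)$. Brownian motion is affine on no interval, so $\Lambda(\cdot\,;a,b)$ is nonzero on a dense set. Hence $G(\cdot\,;a,b)=0$ for both choices of $(a,b)$. This gives $W(r)=0$, contrary to Lemma~\ref{lem:pos}.

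\emph{Case $\omega=0$, $\eta>0$.} Take $(a,b)=(r,1)$ and $|s-r-\eta|<\eta/2$. By \eqref{eq:g}, the left side of \eqref{eq:grad2} minus the right side has the form
\[
c_+(s)B_1(s+\eta)+c_-(s)B_1(s-\eta)+c_0(s),
\]
where the three coefficients are Lipschitz on each side of $r+\eta$. Almost surely, the dyadic quadratic covariation of $(B_1(\cdot+\eta),B_1(\cdot-\eta))$ is that of a planar Brownian motion, simultaneously on all intervals. The displayed function therefore has quadratic variation $\int(c_+^2+c_-^2)$. Since the function vanishes, $c_+=0$ on both sides of $r+\eta$.

However, \eqref{eq:g} gives
\[
c_+(s)=-G(r;0,1)(r-\eta)^2\1_{s>r+\eta}+x\int_{r+\eta}^{1-2\eta}G(u;r,1)\big(L_2^2\1_{u>s+\eta}+L_1^2\1_{u<s-\eta}\big)\,du ,
\]
where $L_1,L_2$ refer to $(u;r,1)$. The integral is continuous in $s$, while the first term has a nonzero jump at $r+\eta$. This is a contradiction.
\end{proof}

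\section{Proofs of the results in Section~\ref{sec:theory}}\label{sec:rest}

\subsection{Proofs of Theorems~\ref{thm:main} and~\ref{thm:iff}}\label{sec:cmt}

Process convergence was proved in Section~\ref{sec:proc}. Consider $D(k;l,m)$. Let $N_1,N_2$ count the ordered pairs more than $\tau$ apart in $[l,k]$ and in $[k+\tau+1,m]$. For $s$ in the $i$th interval, let $M_i(s)$ count the points of that interval more than $\tau$ away from $s$, and put $M_i(s)=0$ elsewhere. Under $\mathcal H_0$, expanding the inner products gives
\[
\frac12D(k;l,m)=\sum_{t-s>\tau}\big\{N_2\1_{s,t\in[l,k]}+N_1\1_{s,t\in[k+\tau+1,m]}-M_1(s)M_2(t)\big\}X_s^TX_t .
\]
After division by $n^2$, each of the three weights is a product of a function of $s/n$ and a function of $t/n$. Extended by zero, these functions have uniformly bounded variation. If $(k;l,m)/n\to z$, they converge almost everywhere to the corresponding factors in \eqref{eq:w}, and so their difference measures converge weakly.

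Summation by parts writes $D(k;l,m)/(2n^3\sigma)$ as a sum of three integrals of $\Xi_n$ against products of these measures. By the stochastic Fubini theorem, the corresponding integrals of $\Xi$ add up to $G(z)$.

Now suppose that $\Xi_n$ converges uniformly to a continuous path of $\Xi$. Then $D(k;l,m)/(2n^3\sigma)\to G(z)$ along every convergent sequence of parameters, and hence uniformly. It follows that
\[
\max_k\big|W_n(k)/(4n^6\sigma^2)-W(k/n)\big|\to0 .
\]
Lemma~\ref{lem:pos} and the extended continuous mapping theorem give $T_n\dto T(\eta,\lambda)$. Together with Lemma~\ref{lem:atom}, this proves Theorem~\ref{thm:main}.

Lemmas~\ref{lem:pos} and~\ref{lem:heavy} give \eqref{eq:tails}. If \eqref{eq:spec} holds, Theorem~\ref{thm:main} applies with $\lambda=0$. If it fails, then along some subsequence all $\lambda_{j,n}$ converge and $\lambda_1>0$. Along that subsequence $T_n\dto T(\eta,\lambda)$, whose law differs from that of $T(\eta)$ by \eqref{eq:tails}. This proves Theorem~\ref{thm:iff}. \hfill$\Box$

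\subsection{Proof of Proposition~\ref{prop:sharp}}

Here $\Gamma=(\sum_kc_k)^2I_p$, $\theta_{kl}=c_kc_l\sqrt p$ and $\Theta_m=\sqrt p\sum_{k\ge m}c_k$. Also $\|X_0^TX_0'\|_4\le C\sqrt p$. So Assumption~\ref{ass} holds when $\kappa_n\to0$, and Theorem~\ref{thm:main} applies.

We next show that, for every $p$,
\begin{equation}\label{eq:fluct}
\big\|\sup|\Xi_n-\E\Xi_n|\big\|_2\le C .
\end{equation}
Fix $k,l$, and put $i=s-k$, $j=t-l$ and $c=\tau+k-l$. We must bound the centered sums of $\epsilon_i^T\epsilon_j$ over rectangles intersected with $\{j-i>c\}$. If $c\ge0$, or if the ranges of $i$ and $j$ are disjoint, Lemma~\ref{lem:max} bounds their maximum by $Cn\sqrt p$ in $L^2$. Otherwise both indices lie in an interval of length $2n$, and
\[
\1_{j-i>c}=\1_{j>i}+\1_{j=i}+\1_{i>j}-\1_{i-j>-c-1}.
\]
Lemma~\ref{lem:max} gives the same bound for the three off-diagonal terms. Doob's inequality bounds the centered diagonal term by $C\sqrt{np}$. Summing with weights $c_kc_l$ proves \eqref{eq:fluct}.

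We have $\E X_0^TX_h=p\sum_kc_kc_{k+h}$, which is asymptotic to a constant multiple of $p\rho^h$ or of $ph^{-d}$. Hence $\E\Xi_n/\kappa_n$ converges uniformly to the continuous distribution function of a nonzero measure $\pi$ on $[0,1]^2$. Up to a positive factor, $\pi$ is length measure on the segment $t-s=\eta$ in the first model. In the second it has density $(t-s)^{-d}\1_{t-s>\eta}$. Together with \eqref{eq:fluct}, this shows that $\Xi_n(1,1)$ cannot converge to a centered law unless $\kappa_n\to0$. Part 1 follows.

Let $\kappa_n\to\infty$. Then $\Xi_n/\kappa_n$ converges uniformly in probability to the distribution function of $\pi$. The argument of Section~\ref{sec:cmt} applies with $G(z)$ replaced by $\bar G(z)$, the integral of the right side of \eqref{eq:w} against $\pi$. It gives a constant limit for $T_n$ provided that $\bar G(z)>0$ whenever $L_1,L_2>0$, since the limiting denominator is then positive for all $r$.

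In the first model, $\bar G$ is proportional to $L_1L_2^2+L_1^2L_2$. In the second, let $(s_i,t_i)$, $i=1,2$, be independent and uniform on $\{(s,t)\in I_i^2:t-s>\eta\}$. Let $x_i$ be one of $s_i,t_i$, chosen by a fair coin, so that $x_i$ has density $m_i/L_i^2$. Then $\bar G$ is a positive multiple of
\[
L_1^2L_2^2\,\E\big[(t_1-s_1)^{-d}+(t_2-s_2)^{-d}-2(x_2-x_1)^{-d}\big].
\]
Now $x_2-x_1\ge\eta+(u-t_1)+(s_2-u-\eta)$. By the exchangeability of uniform spacings, the two bracketed terms have the laws of $t_1-s_1-\eta$ and $t_2-s_2-\eta$. So $x_2-x_1$ is strictly stochastically larger than each $t_i-s_i$, and the expectation is positive. \hfill$\Box$

\subsection{Proof of Theorem~\ref{thm:sub}}

It suffices to argue along subsequences on which all $\lambda_{j,n}$ converge. Let $F_\lambda$ be the distribution function of $T(\eta,\lambda)$. Under $\mathcal H_0$ the block statistics are identically distributed. Theorem~\ref{thm:main}, applied with sample size $N$, gives $\E\widehat F(x)\to F_\lambda(x)$.

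If \ref{A3}(a) holds for $(N,\tau')$, the indicators from nonadjacent blocks have covariances $O(\beta(N))=o(1)$. If \ref{A3}(b) holds, recompute the block statistics from $X^{(m)}$, where $m=o(N)$. By \eqref{eq:mdep}, Section~\ref{sec:cmt} and the continuity of $F_\lambda$, each indicator changes with probability $o(1)$. The new indicators are $1$-dependent.

In both cases $\widehat F(x)\to F_\lambda(x)$ in probability, and the convergence is uniform in $x$ because $F_\lambda$ is continuous. Thus $\widehat F(T_n)=F_\lambda(T_n)+o_P(1)$ is asymptotically uniform on $[0,1]$. This proves part 1.

For part 2 let $k=\lfloor\phi n\rfloor$. The mean shift does not affect $W_n(k)$, so $W_n(k)=O_P(n^6\sigma^2)$. It adds
\[
N_1N_2|\delta_n|^2+\sum_tf_t\delta_n^TX_t
\]
to $D(k;1,n)$, where $N_1N_2\ge cn^4$ and $|f_t|\le Cn^3$. Put $s_n=n|\delta_n|^2/\sigma$. Lemma~\ref{lem:cov} gives
\[
D(k;1,n)/(n^3\sigma)\ge cs_n-O_P(1+\sqrt{s_n}),
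\]
so $T_n\to\infty$ in probability. At most one block contains the change, and it alters $\widehat F$ by at most $1/\lfloor n/N\rfloor$. Hence $\widehat F(T_n)\to1$ in probability. \hfill$\Box$

\subsection{Proofs for Remark~\ref{rem:comp} and the examples}

\textbf{Remark~\ref{rem:comp}.} For independent data, take $\epsilon_t=X_t$. Then $\theta_{00}=\sigma$, all other $\theta_{kl}$ vanish, and $\Theta_1=0$. The cumulant bound of WZVS at order four gives $\E(X_0^TX_0')^4=\|\E X_0^{\otimes4}\|_F^2\le C\sigma^4$, and hence \ref{A1}.

For $X_t=\sum_kc_k\epsilon_{t-k}$, their condition C.2 bounds the operator norm of $c_k$ by $C\rho^k$. Their C.1 bounds each cumulant of order at most four by a constant. Their C.5 at orders two and four then gives $\|\Cov(\epsilon_0)\|_F\le C\sigma$ and $\|\E\epsilon_0^{\otimes4}\|_F\le C\sigma^2$. Consequently $\|(c_k\epsilon_0)^Tc_l\epsilon_0'\|_4\le C\rho^{k+l}\sigma$, which implies \ref{A1} and \ref{A2}. Moreover $\|\Cov(X_0-X_0^{(m)})\|_F\le C\rho^{2m}\sigma$. Finally, their C.4 reads $p\le C\sigma\rho^{-\tau/6}$, so
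\[
\Theta_0\Theta_{\tau+1}\le Cp\rho^\tau\le C\sigma\rho^{5\tau/6}=o(\sigma).
\]

\medskip\noindent
\textbf{Example~\ref{ex:mix}.} Take $\epsilon_t=X_t$. Conditioning on $X_0'$, and then applying Minkowski's inequality in an eigenbasis of $\Sigma$, gives
\[
\|X_0^TX_0'\|_\nu^2\le C\|X_0^T\Sigma X_0\|_{\nu/2}\le C\|\Sigma\|_F^2 .
\]
This implies \ref{A1}. The inequality of \citet{Mc} states that $\|\E[U\mid\cF_0]\|_2\le5\beta(m)^{1/2-1/\nu}\|U\|_\nu$ for centered functions $U$ of $X_m$. It yields
\[
\sum_{k\ge m}A_k=\Cov(\E[X_m\mid\cF_0])\preceq C\bar\beta(m)^{1-2/\nu}\Sigma .
\]
By the Cauchy--Schwarz inequality, the sum of $\theta_{kl}$ over $m\le k<2m$ and $m'\le l<2m'$ is at most $C\sigma(mm')^{1/2}\{\bar\beta(m)\bar\beta(m')\}^{1/2-1/\nu}$. The terms with $k=0$ or $l=0$ are handled by $A_0\preceq\Sigma$. Summing over dyadic $m,m'$ gives \ref{A2}. Condition \ref{A3}(a) holds because $\bar\beta(k)\to0$.

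\medskip\noindent
\textbf{Example~\ref{ex:nar}.} The variable $v^TX_k$ is $\rho^k|v|$-Lipschitz in $\epsilon_0$. The Gaussian Poincar\'e inequality gives $A_k\preceq\rho^{2k}I_p$ and $\Cov(e_{0,k})\preceq\rho^{2k}I_p$. Since $P_0X_0=\epsilon_0$, the triangle inequality shows that the eigenvalues of $\Gamma$ lie between $\{(1-2\rho)/(1-\rho)\}^2$ and $(1-\rho)^{-2}$. Thus $\sigma\asymp\sqrt p$, and \eqref{eq:spec} holds when $p\to\infty$. The bounds on $A_k$ and $\Cov(e_{0,k})$ give \ref{A2}, and they give \ref{A3}(b) when $p\rho^{2\tau}\to0$. Gaussian concentration gives $\|v^TX_0\|_4\le C|v|$. Hence $\E(X_0^TX_0')^4\le Cp^2$, and \ref{A1} follows. \hfill$\Box$

\end{document}
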